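\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\de}{\mathbf{d}}
\newcommand{\ed}{\mathscr{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\bbP}{\mathbb{P}}

\begin{document}

\title[Robustness of EKR theorems: an elementary proof]{An elementary proof of the robustness of Erd\H{o}s--Ko--Rado theorems on permutations and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gunderson, Meagher, Morris, Pantangi and Shirazi found the sharp threshold at which a random spanning subgraph of the derangement graph, on permutations or on perfect matchings, has the same independence number as the whole graph. Their argument rests on the spectra of these graphs and on two Friedgut--Kalai--Naor (FKN) type theorems. We give a short, self-contained proof that treats both graphs at once and uses only counting. The algebraic and analytic tools are replaced by one switching estimate and a density increment.
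\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado (EKR) theorem~\cite{EKR} says that, for $n>2k$, a largest family of pairwise intersecting $k$-subsets of $[n]=\{1,\dots,n\}$ consists of all the $k$-sets through one point. Such a family is called a \emph{star}. In the language of graphs, the stars are the maximum independent sets of the Kneser graph $K(n,k)$.

Permutations and perfect matchings behave in the same way. The \emph{derangement graph} $\Gamma_n$ has vertex set $\Sym(n)$, and joins two permutations when they disagree at every point. A star in $\Gamma_n$ is the set of the $(n-1)!$ permutations that send a given $i$ to a given $j$. The \emph{perfect matching graph} $\Ma_n$ has the perfect matchings of the complete graph $\calK_{2n}$ as its vertices, and joins two of them when they share no edge. A star in $\Ma_n$ is the set of the $(2n-3)!!$ perfect matchings through a given edge. In both graphs the maximum independent sets are exactly the stars; see~\cite{DF,CK,LM} for $\Gamma_n$ and~\cite{GM} for $\Ma_n$.

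For a graph $G$, let $G_p$ be obtained by retaining each edge independently with probability $p$. Bollob\'as, Narayanan and Raigorodskii~\cite{BNR} asked how small $p$ can be if $K(n,k)_p$ is to have the same independence number as $K(n,k)$. After progress in~\cite{BNR,BBN,DT,DK}, the sharp threshold was determined for all $n>2k$ by Balogh, Krueger and Luo~\cite{BKL}. Gunderson, Meagher, Morris, Pantangi and Shirazi~\cite{GMMPS} answered the question for $\Gamma_n$ and $\Ma_n$. The purpose of this paper is to give a simpler proof of their two main theorems.

\begin{theorem}[{\cite[Theorem~1.4]{GMMPS}}]\label{thm:perm}
Write $d_n$ for the number of derangements of $[n]$, and put
\[
p_c=\frac{(n-1)\ln\bigl(n!\,n(n-1)\bigr)}{d_n}.
\]
Fix $\varepsilon>0$ and let $n\to\infty$. If $p\le(1-\varepsilon)p_c$, then $\alpha((\Gamma_n)_p)>(n-1)!$ with high probability. If $p\ge(1+\varepsilon)p_c$, then with high probability $\alpha((\Gamma_n)_p)=(n-1)!$ and the stars are the only maximum independent sets.
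\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{GMMPS}}]\label{thm:pm}
Write $\de_n$ for the valency of $\Ma_n$, and put
\[
p_c=\frac{(2n-2)\ln\bigl(n(2n-2)(2n-1)!!\bigr)}{\de_n}.
\]
Fix $\varepsilon>0$ and let $n\to\infty$. If $p\le(1-\varepsilon)p_c$, then $\alpha((\Ma_n)_p)>(2n-3)!!$ with high probability. If $p\ge(1+\varepsilon)p_c$, then with high probability $\alpha((\Ma_n)_p)=(2n-3)!!$ and the stars are the only maximum independent sets.
\end{theorem}

The difficult step is to show that a set which has the size of a star, but is far from every star, spans many edges. In~\cite{GMMPS}, eigenvalue estimates from the representation theory of the symmetric group show that the indicator function of a sparse set is close to the span of the indicator functions of stars. An FKN type theorem then shows that the set is close to a star. For permutations that theorem is due to Ellis, Filmus and Friedgut~\cite{EFF}, and Balogh, Das, Liu, Sharifzadeh and Tran~\cite[Lemma~2.1]{BDLST} had used it in the same way. For perfect matchings it is proved in~\cite[Section~4]{GMMPS} by a long moment computation. We neither use nor reprove these FKN theorems. Instead we obtain the edge count directly. Here $\ed(A)$ denotes the number of edges spanned by a set $A$ of vertices.

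\begin{theorem}\label{thm:far}
Let $G$ be $\Gamma_n$ or $\Ma_n$, and let $N$ be the size of a star. For each $\delta\in(0,1)$ the following holds when $n$ is sufficiently large. Suppose that $A$ is a set of at most $N$ vertices with $|A\setminus\calS|\ge\delta N$ for every star $\calS$. Then at most $N/\sqrt n$ vertices of $G$ have fewer than $\delta N/72$ neighbours in $A$. In particular, if $|A|=N$, then $\ed(A)\ge\delta N^2/150$.
\end{theorem}

The idea is as follows. Let $L$ be the set of vertices with few neighbours in $A$. A typical $\tau\in A$ intersects almost all of $L$, but it intersects at most $7/8$ of all vertices. So $L$ becomes denser when we restrict to the vertices that intersect $\tau$. Since $A$ is far from every star, this step can be repeated, apart from a small set of exceptions, about $20\ln n$ times. As a density cannot exceed $1$, the set $L$ must have been very small.

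The ingredients have well-known precedents. Branching over the elements of a set that avoids the elements already chosen goes back to Erd\H{o}s and Lov\'asz~\cite{EL}, and Lemma~\ref{lem:switch} is a standard switching estimate in the style of McKay~\cite{McKay}. The closest method is the spread approximation of Kupavskii and Zakharov~\cite{KZ}. They also pass to restrictions on which a family of permutations is denser, and then find a disjoint pair using the spread lemma of~\cite{ALWZ}. Our restrictions forbid edges as well as prescribe them. This makes the spread lemma unnecessary, and the argument yields a positive proportion of disjoint pairs.

The passage from Theorem~\ref{thm:far} to random subgraphs follows the scheme of~\cite{BNR,DT,GMMPS}. In particular, Lemma~\ref{lem:near} is a compressed form of the count of maximal independent sets in~\cite[Section~3]{GMMPS}. We phrase it in terms of neighbourhoods, as Yang~\cite{Yang} does for Kneser graphs.

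The other application of the FKN theorem in~\cite{GMMPS} is a stability result for intersecting families. For large $n$, this too follows from Theorem~\ref{thm:far}. Sharper forms are due to Ellis~\cite{Ellis} for permutations and to Lindzey~\cite{Lindzey} for perfect matchings.

\begin{cor}\label{cor:stab}
Let $G$ and $N$ be as in Theorem~\ref{thm:far}, with $n$ sufficiently large. Every independent set of $G$ of size at least $9N/10$ lies in a star.
\end{cor}

No result from the literature is used in the proofs. Throughout, $n$ is assumed to be sufficiently large in terms of $\varepsilon$ and $\delta$.

\section{Notation and preliminary results}

\subsection{The graphs $\Gamma_n$ and $\Ma_n$}

A permutation of $[n]$ is a perfect matching of $\calK_{n,n}$, so the two graphs have a common description. Let $H$ be $\calK_{n,n}$ or $\calK_{2n}$, and let $\Omega$ be its set of perfect matchings, each viewed as a set of $n$ edges. Let $G$ be the graph on $\Omega$ in which disjoint matchings are adjacent. It is vertex-transitive, hence regular. Each edge $\se$ of $H$ gives a star $\calS_\se=\{\sigma\in\Omega:\se\in\sigma\}$. We use the following parameters.
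\[
\begin{array}{l|c|c}
 & G=\Gamma_n & G=\Ma_n\\ \hline
r,\text{ the valency of }H & n & 2n-1\\
d,\text{ the valency of }G & d_n & \de_n\\
V=|\Omega| & n! & (2n-1)!!\\
N=|\calS_\se|=V/r & (n-1)! & (2n-3)!!
\end{array}
\]
There are $nr$ stars. Put $M=d/(r-1)$. The thresholds in Theorems~\ref{thm:perm} and~\ref{thm:pm} are then both given by
\begin{equation}\label{eq:pc}
p_c=\frac{\ln\bigl(n(r-1)V\bigr)}{M}.
\end{equation}

Two distinct edges of $H$ lie together in at most $(n-2)!$ or $(2n-5)!!$ perfect matchings, respectively. Thus
\begin{equation}\label{eq:two}
|\calS_\se\cap\calS_\sff|\le\frac{N}{n-1}\qquad(\se\ne\sff).
\end{equation}

\begin{lemma}\label{lem:M}
Every $\sigma\in\Omega\setminus\calS_\se$ has exactly $M$ neighbours in $\calS_\se$.
\end{lemma}

\begin{proof}
Automorphisms of $H$ fixing $\sigma$ can permute the edges of $\sigma$ arbitrarily, and in $\calK_{2n}$ they can also exchange the two ends of any of these edges. They therefore act transitively on the $n(r-1)$ edges of $H$ outside $\sigma$. Each of the $d$ neighbours of $\sigma$ uses $n$ of these edges, so each such edge lies in $dn/(n(r-1))=M$ neighbours.
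\end{proof}

\subsection{Switching}

For sets $T$ and $F$ of edges of $H$, define
\[
C(T,F)=\{\sigma\in\Omega:\ T\subseteq\sigma,\ \sigma\cap F=\emptyset\}.
\]
We call this set a \emph{$t$-cell} if $|T|\le t$ and no vertex of $H$ lies on more than $t$ edges of $F$. Cells may be empty. The only $0$-cell is $\Omega$.

\begin{lemma}\label{lem:switch}
If $C=C(T,F)$ is a $t$-cell with $t\le n/6$, and $\se\notin T$, then $|C\cap\calS_\se|\le 2|C|/n$.
\end{lemma}

\begin{proof}
Write $\se=xy$ and let $\sigma\in C\cap\calS_\se$. For each edge of $\sigma$ outside $T\cup\{\se\}$, name its ends $u,v$ so that $xv$ and $uy$ are edges of $H$. Replacing $xy,uv$ by $xv,uy$ gives a perfect matching that contains $T$ but not $\se$. It belongs to $C$ unless $xv\in F$ or $uy\in F$, which excludes at most $2t$ choices of $uv$. Hence at least $n-1-3t\ge n/2-1$ switches lead from $\sigma$ into $C\setminus\calS_\se$.

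The new matching determines both $\sigma$ and the switch, since $v$ and $u$ are the new partners of $x$ and $y$. Therefore $(n/2-1)|C\cap\calS_\se|\le|C\setminus\calS_\se|$, as required.
\end{proof}

\begin{lemma}\label{lem:split}
Let $C=C(T,F)$ be a $t$-cell with $t+1\le n/6$, and let $\tau\in\Omega$ be disjoint from $T$. Then $\{\sigma\in C:\sigma\cap\tau\ne\emptyset\}$ is a disjoint union of $(t+1)$-cells, and its size is at most $7|C|/8$.
\end{lemma}

\begin{proof}
Write $\tau=\{\se_1,\dots,\se_n\}$ and $F_j=F\cup\{\se_1,\dots,\se_j\}$, with $F_0=F$. As $\tau$ is a matching, no vertex lies on more than $t+1$ edges of $F_j$. Sorting the members of $C$ that intersect $\tau$ by the first $\se_j$ they contain gives the $(t+1)$-cells $C(T\cup\{\se_j\},F_{j-1})$, for $1\le j\le n$.

The other members of $C$ form $C(T,F_n)$. Lemma~\ref{lem:switch} gives $|C(T,F_j)|\ge(1-2/n)|C(T,F_{j-1})|$ for each $j$. Since $e^{-2}>1/8$, it follows that
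\[
|C(T,F_n)|\ge(1-2/n)^n|C|\ge|C|/8.\qedhere
\]
\end{proof}

The case $C=\Omega$ shows that $d\ge V/8$. Together with Lemma~\ref{lem:M}, this gives
\begin{equation}\label{eq:MN}
N/8\le M\le N.
\end{equation}

\section{Proofs of Theorems~\ref{thm:perm} and~\ref{thm:pm}}

In this section we assume Theorem~\ref{thm:far}, which is proved in Section~\ref{sec:far}. We may take $0<\varepsilon<1$. From~\eqref{eq:pc}, \eqref{eq:MN} and $n!\le V\le(2n)^n$ we have
\begin{equation}\label{eq:sizes}
\ln V\le p_cM=(1+o(1))\ln V,\qquad n\le p_cN\le n^2/2,\qquad p_c=o(1).
\end{equation}

Below the threshold, a star can be enlarged.

\begin{lemma}\label{lem:below}
If $p\le(1-\varepsilon)p_c$, then $\alpha(G_p)>N$ with high probability.
\end{lemma}

\begin{proof}
Fix a star $\calS$. By Lemma~\ref{lem:M} and~\eqref{eq:sizes}, a vertex outside $\calS$ has no $G_p$-neighbour in $\calS$ with probability
\[
(1-p)^M\ge\exp\bigl(-pM/(1-p)\bigr)\ge V^{-1+\varepsilon/2}.
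\]
These events are independent for the $V-N\ge V/2$ vertices outside $\calS$. The probability that none occurs is therefore at most $\exp(-V^{\varepsilon/2}/2)=o(1)$.
\end{proof}

For the next two lemmas, set $p=(1+\varepsilon)p_c$ and $\delta=\varepsilon/32$. Call a set $A\subseteq\Omega$ of size $N$ \emph{far} if $|A\setminus\calS|\ge\delta N$ for every star $\calS$. Call it \emph{near} if $0<|A\setminus\calS|<\delta N$ for some star $\calS$. Every set of size $N$ is far, near, or a star.

\begin{lemma}\label{lem:large}
With high probability, no far set is independent in $G_p$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:far}, the expected number of independent far sets is at most
\[
\binom VN(1-p)^{\delta N^2/150}\le\bigl(er\exp(-\delta pN/150)\bigr)^N.
\]
This is $o(1)$, because $r<2n$ and $pN\ge n$.
\end{proof}

\begin{lemma}\label{lem:near}
With high probability, no near set is independent in $G_p$.
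\end{lemma}

\begin{proof}
Suppose that $A$ is independent and near, with corresponding star $\calS$. Put $J=A\setminus\calS$ and $i=|J|$. Let $I$ be the set of vertices of $\calS$ that have a $G_p$-neighbour in $J$. Then $I\subseteq\calS\setminus A$, so $|I|\le i$. We take a union bound over the triples $(\calS,J,I)$.

For a fixed triple with $|I|=j\le i$, two things must happen. First, each vertex of $I$ retains an edge to $J$, which has probability at most $(ip)^j$. Second, no edge between $J$ and $\calS\setminus I$ is retained. This is independent of the first event, and by Lemma~\ref{lem:M} it concerns at least $i(M-i)$ edges. By~\eqref{eq:MN} we have $i<\delta N\le\varepsilon M/4$, so
\[
p(M-i)\ge(1+\varepsilon)(1-\varepsilon/4)\ln V\ge(1+\varepsilon/2)\ln V.
\]
The second event thus has probability at most $V^{-(1+\varepsilon/2)i}$. Also, since $1\le pN\le n^2$,
\[
\sum_{j=0}^i\binom Nj(ip)^j\le(pN)^i\sum_{j=0}^i\frac{i^j}{j!}\le(en^2)^i.
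\]
There are $nr$ choices for $\calS$ and at most $V^i$ for $J$. Hence the probability that some near set is independent is at most
\[
nr\sum_{i\ge1}\bigl(en^2V^{-\varepsilon/2}\bigr)^i,
\]
which is $o(1)$ because $V\ge n!$.
\end{proof}

By Lemmas~\ref{lem:large} and~\ref{lem:near}, with high probability every independent set of size $N$ in $G_p$ is a star. This property is preserved by adding edges, so the same is true for all $p\ge(1+\varepsilon)p_c$. It also rules out an independent set of size $N+1$. Indeed, such a set would contain two stars with $N-1$ common members, contrary to~\eqref{eq:two}. Since stars are always independent, $\alpha(G_p)=N$. Together with Lemma~\ref{lem:below}, this proves Theorems~\ref{thm:perm} and~\ref{thm:pm}.

\section{Proof of Theorem~\ref{thm:far}}\label{sec:far}

Put $k=\lceil20\ln n\rceil$ and $h=\lceil4k/\delta\rceil$, so that $h=O(\ln n)$. Call an edge $\se$ of $H$ \emph{heavy} if $|A\cap\calS_\se|\ge\delta N/(2k)$. There are fewer than $h$ heavy edges, since otherwise inclusion--exclusion over $h$ of them, with~\eqref{eq:two}, would give
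\[
|A|\ge h\,\frac{\delta N}{2k}-\binom h2\frac N{n-1}\ge(2-o(1))N.
\]
By~\eqref{eq:two} again, at most $\binom h2N/(n-1)$ members of $\Omega$ contain two or more heavy edges.

Let $L$ be the set of $\sigma\in\Omega$ that contain at most one heavy edge and have fewer than $\delta N/72$ neighbours in $A$. Let $\rho_t$ be the maximum of $|L\cap C|/|C|$ over all nonempty $t$-cells $C$.

\begin{lemma}\label{lem:increment}
For $0\le t<k$, we have $\rho_t\le\frac9{10}\rho_{t+1}$.
\end{lemma}

\begin{proof}
Let $C=C(T,F)$ be a $t$-cell with $L\cap C\ne\emptyset$, and let $B$ be the set of members of $A$ that are disjoint from $T$. As $T$ lies in a member of $L$, it contains at most one heavy edge. By the hypothesis on $A$, at least $\delta N$ members of $A$ therefore avoid the heavy edges of $T$. Each of the other edges of $T$, of which there are at most $k$, lies in fewer than $\delta N/(2k)$ members of $A$. Hence $|B|\ge\delta N/2$.

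Each member of $L$ thus has fewer than $|B|/36$ neighbours in $B$. By averaging, some $\tau\in B$ is adjacent to at most $|L\cap C|/36$ members of $L\cap C$. The remaining members of $L\cap C$ intersect $\tau$. By Lemma~\ref{lem:split}, they lie in a disjoint union of $(t+1)$-cells of total size at most $7|C|/8$. In each of these cells $L$ has density at most $\rho_{t+1}$, so
\[
\frac{35}{36}\,|L\cap C|\le\frac78\,\rho_{t+1}|C|.
\]
The lemma follows, since $\frac78\cdot\frac{36}{35}=\frac9{10}$.
\end{proof}

Since $\rho_k\le1$, the lemma gives
\[
|L|=\rho_0V\le(9/10)^kV\le V/n^2\le2N/n.
\]
The number of vertices with fewer than $\delta N/72$ neighbours in $A$ is therefore at most
\[
\frac{2N}{n}+\binom h2\frac N{n-1}\le\frac N{\sqrt n}.
\]
If $|A|=N$, summing degrees within $A$ gives
\[
\ed(A)\ge\frac12\Bigl(N-\frac N{\sqrt n}\Bigr)\frac{\delta N}{72}\ge\frac{\delta N^2}{150}.
\]
This proves Theorem~\ref{thm:far}.\qed

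\section{Proof of Corollary~\ref{cor:stab}}

Suppose that $A$ is independent in $G$, has size at least $9N/10$, and lies in no star. By~\eqref{eq:two}, any set of more than $N$ vertices has a subset of size $N$ that is not a star, so we may assume $|A|\le N$. The members of $A$ have no neighbours in $A$. Theorem~\ref{thm:far} with $\delta=1/40$ therefore gives a star $\calS$ with $|A\setminus\calS|<N/40$. A member of $A\setminus\calS$ has $M\ge N/8$ neighbours in $\calS$, none of which belongs to $A$. Thus $|A|<7N/8+N/40=9N/10$, a contradiction.\qed

\end{document}
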